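# A SHORT PROOF OF THE CONSISTENCY OF THE PIC ESTIMATOR FOR MARKOV RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

Csiszár and Talata showed that the basic neighborhood of a finite-state Markov random field on $\mathbb Z^d$ is recovered, eventually almost surely, by minimizing a penalized pseudo-likelihood criterion (PIC) on growing parts of one realization. We give a short, self-contained proof, which applies Markov's inequality to a fractional power of the pseudo-likelihood ratio at a fixed sample size. Like the original, it allows nonstationary fields and phase transition, and needs no prior bound on the neighborhood. The same argument bounds the error probability by $N^{-3/2+o(1)}$ for a sample of $N$ sites. It also admits candidates of radius $o(\log^{1/d}N)$ instead of $o(\log^{1/(2d)}N)$, if the margin of the sample is widened to match.

**1. Introduction.** In a Markov random field, the conditional law at a site given all other sites depends on only finitely many of them. The smallest symmetric set with this property is the *basic neighborhood*. This paper concerns its estimation from a single realization, observed on a large finite part of $\mathbb Z^d$.

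Since the likelihood is intractable, selection criteria for this problem are built on Besag's pseudo-likelihood [4]. Ji and Seymour [8] proved weak consistency of such a criterion among finitely many models. Csiszár and Talata [5] proved strong consistency of their *Pseudo-Bayesian Information Criterion* (PIC), with a family of candidates that grows with the sample. Their proof rests on a uniform typicality theorem for empirical conditional probabilities, obtained from lower bounds on block counts and an argument of iterated logarithm type. To exclude candidates that miss part of the basic neighborhood, they add a second typicality statement, convergence of the empirical field to the set of Gibbs distributions, and an entropy gap found by compactness.

Later work has treated other estimators or other sampling schemes. Löcherbach and Orlandi [10] estimate the radius of a configuration-dependent neighborhood, using nonasymptotic forms of the typicality results of [5] and, against underestimation, Dobrushin's condition. Talata [11] proposes a likelihood ratio estimator of nearly linear complexity and bounds its error probability. Leonardi and Carvalho [9] study a criterion like PIC for independent copies of a field on a graph. We know of no proof of the theorem of [5] other than the original one.

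The proof below does not use convergence of empirical frequencies. For each wrong candidate it bounds one moment of the maximum pseudo-likelihood ratio, and the resulting error probabilities are summable. The tools are known ones. Conditionally independent classes of sites are Besag's coding sets [3], which also appear in [5]. Recombining such classes by Hölder's inequality is the method of Janson [7], going back to Hoeffding [6]. Lemma 3.1 is a weaker form of a bound of Agrawal [1]. Summing Hellinger affinities over a list of alternatives is standard in density estimation; see Barron and Cover [2]. What is new is their combination, and in particular the observation that a greedy coloring has few enough classes for the penalty to make the error probabilities summable.

Section 2 states the theorem and reduces it to two propositions. Section 3 proves the only lemma. Overestimation is treated in Section 4 and underestimation in Section 5, and Section 6 compares the proof with the original. The Appendix, which the theorem does not need, covers a remark in [5] on rescaling the penalty.

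**2. Notation and statement of the main result.** Let $\{X(i):i\in\mathbb Z^d\}$ be random variables with values in a finite set $A$, $|A|\ge2$, whose finite-dimensional distributions are strictly positive. For $\Delta\subseteq\mathbb Z^d$, write $X(\Delta)=\{X(i):i\in\Delta\}$ and $\Delta^i=\Delta+i$. Logarithms are natural, $\|\cdot\|$ is the maximum norm, and $\subset$ means strict inclusion.

A *neighborhood* is a finite set $\Gamma=-\Gamma$ with $0\notin\Gamma$. We put $r(\Gamma)=\max_{j\in\Gamma}\|j\|$ and $r(\emptyset)=0$. It is a *Markov neighborhood* if some stochastic matrix $Q_\Gamma$ satisfies

$$
\operatorname{Prob}\{X(i)=b\mid X(\Delta^i)\}=Q_\Gamma(b\mid X(\Gamma^i))\tag{2.1}
$$

for all sites $i$, all $b\in A$ and all finite $\Delta\supseteq\Gamma$ with $0\notin\Delta$. We assume that the field has a Markov neighborhood, say $\Gamma_1$.

Conditioning on sets that contain $\Gamma\cup\Gamma_1$ shows, by positivity, that $\Gamma$ is Markov exactly when $Q_{\Gamma_1}(\cdot\mid a(\Gamma_1))$ depends on the configuration $a\in A^{\mathbb Z^d}$ only through $a(\Gamma)$. This property is preserved under intersection. Hence there is a smallest Markov neighborhood $\Gamma_0$, the *basic neighborhood*, and for every neighborhood $\Gamma\not\supseteq\Gamma_0$ there are configurations $a,a'$ with

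$$
a(\Gamma)=a'(\Gamma),\qquad Q_{\Gamma_0}(\cdot\mid a(\Gamma_0))\ne Q_{\Gamma_0}(\cdot\mid a'(\Gamma_0)).\tag{2.2}
$$

Let $q>0$ be the least entry of $Q_{\Gamma_0}$.

The field is observed on finite regions $\Lambda_1\subset\Lambda_2\subset\cdots$. Given margins $w_n\ge0$, define the windows

$$
\bar\Lambda_n=\{i: j\in\Lambda_n\text{ whenever }\|j-i\|\le w_n\}.
$$

As in [5], we assume $|\bar\Lambda_n|/|\Lambda_n|\to1$. For $r(\Gamma)\le w_n$, put

$$
\mathrm{MPL}_\Gamma=\max_{Q'}\prod_{i\in\bar\Lambda_n}Q'(X(i)\mid X(\Gamma^i)),\qquad
\mathrm{PIC}_\Gamma=-\log\mathrm{MPL}_\Gamma+|A|^{|\Gamma|}\log|\Lambda_n|,
$$

where $Q'$ ranges over all stochastic matrices from $A^\Gamma$ to $A$. The *candidates* are the neighborhoods with $r(\Gamma)\le r_n$. The estimator $\widehat\Gamma_n$ is any candidate minimizing $\mathrm{PIC}_\Gamma$.

THEOREM 2.1. *Suppose that $r(\Gamma_0)\le r_n\le w_n$ for large $n$, and that $r_n=o(\log^{1/d}|\Lambda_n|)$. Then*

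$$
\operatorname{Prob}\{\widehat\Gamma_n\ne\Gamma_0\}\le|\Lambda_n|^{-3/2+o(1)},
$$

*and with probability one, $\widehat\Gamma_n=\Gamma_0$ for all large $n$.*

REMARK. Theorem 2.1 of [5] is the almost sure assertion in the case $w_n=\log^{1/(2d)}|\Lambda_n|$, $r_n=o(w_n)$. The necessary condition $r_n\ge r(\Gamma_0)$ is tacit there. It holds for large $n$ whenever $r_n\to\infty$.

From now on $n$ is large, and we usually omit it. Put

$$
L=\log|\Lambda|,\qquad B=\{j\in\mathbb Z^d:\|j\|\le r_n\},\qquad v=|B|.
$$

The hypotheses give $\Gamma_0\subset B$, $B^i\subseteq\Lambda$ for $i\in\bar\Lambda$, and $v=o(L)$. In particular, $C^v=|\Lambda|^{o(1)}$ for each constant $C>0$.

For a candidate $\Gamma$ and a set $S\subseteq\bar\Lambda$, define

$$
R_\Gamma(S)=\max_{Q'}\prod_{i\in S}\frac{Q'(X(i)\mid X(\Gamma^i))}{Q_{\Gamma_0}(X(i)\mid X(\Gamma_0^i))},\qquad R_\Gamma=R_\Gamma(\bar\Lambda).
$$

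Let $F_\Gamma$ be the event $\mathrm{PIC}_\Gamma\le\mathrm{PIC}_{\Gamma_0}$. Since $R_\Gamma\ge\mathrm{MPL}_\Gamma/\mathrm{MPL}_{\Gamma_0}$, this event implies $\log R_\Gamma\ge(|A|^{|\Gamma|}-|A|^{|\Gamma_0|})L$. By Markov's inequality, for every $s>0$,

$$
\operatorname{Prob}(F_\Gamma)\le\exp\bigl[-s(|A|^{|\Gamma|}-|A|^{|\Gamma_0|})L\bigr]\,\mathbb E R_\Gamma^{\,s}.\tag{2.3}
$$

PROOF OF THEOREM 2.1. Propositions 4.1 and 5.1 give $\operatorname{Prob}(F_\Gamma)\le|\Lambda|^{-3/2+o(1)}$, uniformly over candidates $\Gamma\ne\Gamma_0$. There are at most $2^v=|\Lambda|^{o(1)}$ candidates, so the first assertion follows. As $|\Lambda_n|\ge n-1$, the Borel–Cantelli lemma gives the second. □

**3. The moment bound.** The following lemma is proved in [1] with the better constant $(1-t)^{-(|A|-1)}$. We use the reduction to two letters given there. As noted in [1], the two-letter case is easy if a weaker constant suffices.

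LEMMA 3.1. *Let $Z_1,\dots,Z_m$, $m\ge0$, be i.i.d. with a strictly positive law $P$ on $A$, and let*

$$
T_m=\max_{P'}\prod_{j=1}^m\frac{P'(Z_j)}{P(Z_j)},
$$

*the maximum being over all laws on $A$. Then, for $0<t<1$,*

$$
\mathbb E T_m^{\,t}\le C_t:=\Bigl(\frac{1+t}{1-t}\Bigr)^{|A|-1}.
$$

PROOF. Since $T_0=1$, assume $m\ge1$. First let $|A|=2$, and let $p$ and $\hat p$ be the probability and the relative frequency of one letter. Then $T_m=e^{mD(\hat p\|p)}$, where $D$ is the binary relative entropy. Chernoff's bound [6, Theorem 1] says that $e^{-mD(x\|p)}$ bounds $\operatorname{Prob}\{\hat p\ge x\}$ for $x\ge p$, and $\operatorname{Prob}\{\hat p\le x\}$ for $x\le p$. Apply it on each side of $p$ at the nearest $x$, if any, with $e^{mD(x\|p)}\ge u$. This gives $\operatorname{Prob}\{T_m\ge u\}\le2/u$, so

$$
\mathbb E T_m^{\,t}\le1+\int_1^\infty2y^{-1/t}\,dy=\frac{1+t}{1-t}.
$$

For $|A|>2$, fix a letter $b$ and maximize separately over $P'(b)$ and $P'(\cdot\mid A\setminus\{b\})$. This gives $T_m=T'T''$, where $T'$ is the ratio for the indicators of the events $Z_j=b$, and $T''$ is the ratio for the subsample of letters other than $b$. Given the indicators, that subsample is i.i.d. on $|A|-1$ letters. Induction on $|A|$ finishes the proof. □

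**4. The overestimation.**

PROPOSITION 4.1. *Uniformly over candidates $\Gamma\supset\Gamma_0$,*

$$
\operatorname{Prob}(F_\Gamma)\le|\Lambda|^{-3/2+o(1)}.
$$

PROOF. Fix $0<t<1$, and put $M=|A|^{|\Gamma|}$ and $K=|\Gamma|/2+1\le v$. Color the sites of $\bar\Lambda$ in lexicographic order, giving each site $i$ a color not yet used in $\Gamma^i$. By symmetry, exactly half of $\Gamma^i$ precedes $i$, so $K$ colors suffice. The color classes $S_1,\dots,S_K$, some possibly empty, satisfy $\Gamma^i\subseteq\Lambda\setminus S_k$ for all $i\in S_k$.

Condition on $X(\Lambda\setminus S_k)$. This fixes the blocks $X(\Gamma^i)$, $i\in S_k$. By (2.1), the law of $X(i)$ given also the other variables in $S_k$ is $Q_{\Gamma_0}(\cdot\mid X(\Gamma_0^i))$, which does not involve those variables. So the $X(i)$, $i\in S_k$, are conditionally independent. Grouped by the value of $X(\Gamma^i)$, they form $M$ independent i.i.d. samples. Each group has its own row of $Q'$, so $R_\Gamma(S_k)$ is a product of $M$ conditionally independent ratios of the kind in Lemma 3.1. Therefore $\mathbb E R_\Gamma(S_k)^t\le C_t^M$.

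Maximizing separately on each class gives $R_\Gamma\le\prod_kR_\Gamma(S_k)$. By Hölder's inequality,

$$
\mathbb E R_\Gamma^{\,t/K}\le\prod_{k=1}^K\bigl(\mathbb E R_\Gamma(S_k)^t\bigr)^{1/K}\le C_t^M.\tag{4.1}
$$

Symmetry also gives $|\Gamma|\ge|\Gamma_0|+2$, whence

$$
M-|A|^{|\Gamma_0|}\ge\tfrac34M,\qquad M\ge2^{|\Gamma|}\ge|\Gamma|+2=2K.\tag{4.2}
$$

Take $s=t/K$ in (2.3). Once $n$ is so large that $v\log C_t\le\frac34tL$, we obtain

$$
\operatorname{Prob}(F_\Gamma)\le\exp\Bigl[-\frac MK\Bigl(\tfrac34tL-K\log C_t\Bigr)\Bigr]\le\exp\bigl[-\tfrac32tL+2v\log C_t\bigr].
$$

This proves the claim, because $v=o(L)$ and $t<1$ was arbitrary. □

**5. The underestimation.**

PROPOSITION 5.1. *Uniformly over candidates $\Gamma\not\supseteq\Gamma_0$,*

$$
\operatorname{Prob}(F_\Gamma)\le\exp\bigl(-|\Lambda|^{1-o(1)}\bigr).
$$

PROOF. For laws $P,P'$ on $A$, let $h(P,P')$ be the Euclidean distance between $\sqrt P$ and $\sqrt{P'}$, so that $\sum_b\sqrt{P(b)P'(b)}=1-\frac12h^2(P,P')$. Let $2\delta>0$ be the least distance between unequal rows of $Q_{\Gamma_0}$. Such rows exist by (2.2).

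Fix a nonrandom stochastic matrix $Q'$ from $A^\Gamma$ to $A$. For $i\in\bar\Lambda$, put

$$
f_i=\biggl(\frac{Q'(X(i)\mid X(\Gamma^i))}{Q_{\Gamma_0}(X(i)\mid X(\Gamma_0^i))}\biggr)^{1/2}.
$$

This is a function of $X(B^i)$, and by (2.1),

$$
\mathbb E[f_i\mid X(\Lambda\setminus\{i\})]=1-\tfrac12h^2\bigl(Q'(\cdot\mid X(\Gamma^i)),\,Q_{\Gamma_0}(\cdot\mid X(\Gamma_0^i))\bigr).\tag{5.1}
$$

The two configurations in (2.2) select the same row of $Q'$, but rows of $Q_{\Gamma_0}$ at least $2\delta$ apart. By the triangle inequality, one of them gives a block on $B^i\setminus\{i\}$ for which the distance in (5.1) is at least $\delta$.

Averaging (2.1) shows that each site takes each value with conditional probability at least $q$, given any finite set of other sites. By the chain rule, the block just found has conditional probability at least $q^v$ given $X(\Lambda\setminus B^i)$. Thus

$$
\mathbb E[f_i\mid X(\Lambda\setminus B^i)]\le1-\eta\le e^{-\eta},\qquad\eta=\tfrac12\delta^2q^v.\tag{5.2}
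$$

Split $\bar\Lambda$ into $v$ classes by reducing the coordinates modulo $2\lfloor r_n\rfloor+1$. Within a class $S$ the cubes $B^i$ are disjoint, so all factors of $\prod_{j\in S}f_j$ other than $f_i$ are functions of $X(\Lambda\setminus B^i)$. Removing one factor at a time by (5.2) gives $\mathbb E\prod_{i\in S}f_i\le e^{-\eta|S|}$. By Hölder's inequality,

$$
\mathbb E\prod_{i\in\bar\Lambda}f_i^{1/v}\le e^{-\eta|\bar\Lambda|/v}.\tag{5.3}
$$

The maximum defining $R_\Gamma$ is attained at the matrix of empirical conditional frequencies, with uniform rows for blocks that do not occur. This matrix is determined by $|A|^{|\Gamma|+1}\le|A|^v$ counts, each between $0$ and $|\Lambda|$. It therefore belongs to a nonrandom list of at most $(|\Lambda|+1)^{|A|^v}$ matrices. Summing (5.3) over the list gives

$$
\mathbb E R_\Gamma^{\,1/(2v)}\le(|\Lambda|+1)^{|A|^v}e^{-\eta|\bar\Lambda|/v}.
$$

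Now (2.3), with $s=1/(2v)$, yields

$$
\operatorname{Prob}(F_\Gamma)\le\exp\Bigl[|A|^{|\Gamma_0|}L+|A|^v\log(|\Lambda|+1)-\frac{\delta^2q^v}{2v}|\bar\Lambda|\Bigr].
$$

The two positive terms are $|\Lambda|^{o(1)}$, and the subtracted term is $|\Lambda|^{1-o(1)}$. None of them depends on $\Gamma$. □

**6. Discussion.** The proof uses only conditioning, the inequalities of Markov, Hölder and Chernoff, and the Borel–Cantelli lemma. Two features account for its brevity.

For overestimation, [5] controls every conditional frequency on every sublattice, and ties different sample sizes together by a maximal inequality. Here (4.1) treats all blocks at once, and Lemma 3.1 holds for every $m$, so it does not matter how often a block occurs. The constants in (4.2) multiply to $\frac34\cdot2>1$, so each sample size can be treated separately. The nesting of the regions is used only through $|\Lambda_n|\ge n-1$.

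For underestimation, (5.2) is a local estimate that holds under every boundary condition. It replaces the empirical field, the compactness of the set of Gibbs distributions, the entropy gap and the enlarged neighborhoods of [5]. It also shows why phase transition and nonstationarity play no role.

Section 6 of [5] asks whether the radius bound can be raised to $o(\log^{1/d}|\Lambda_n|)$, or even removed. Theorem 2.1 answers the first question affirmatively when the margin is at least $r_n$, so that all candidates are scored on the same sites. We do not address the second. Nor do we reprove the typicality theorem of [5], which has uses of its own, as in [10].

## APPENDIX

A remark in [5] states that the penalty may be multiplied by any $c>0$. Section 5 is unaffected by this change, apart from a factor $c$ in the term $|A|^{|\Gamma_0|}L$. Section 4 gives $|\Lambda|^{-3c/2+o(1)}$, which is summable for $c>2/3$. For smaller $c$ we group the sample sizes, as in [5].

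PROPOSITION A.1. *Let $w_n=\log^{1/(2d)}|\Lambda_n|$, and let $r(\Gamma_0)\le r_n\le w_n$ for large $n$. The almost sure assertion of Theorem 2.1 holds with the penalty $c|A|^{|\Gamma|}\log|\Lambda_n|$, for every $c>0$.*

PROOF. Only overestimation remains. In Lemma 3.1, suppose that $\min_bP(b)\ge q$, and let $Y_m(b)=|\{j\le m:Z_j=b\}|-mP(b)$. The inequality $\log x\le x-1$ gives

$$
\log T_m\le\frac1{mq}\sum_bY_m(b)^2.
$$

Hoeffding's maximal inequality [6, Section 2] states that $\operatorname{Prob}\{\max_{m\le N}|Y_m(b)|\ge y\}\le2e^{-2y^2/N}$. Hence the probability that $\log T_m\ge u>0$ for some $m\in[2^j,2^{j+1})$ is at most $2|A|e^{-qu/|A|}$. Put $t=q/(2|A|)$. Summing over dyadic ranges and integrating, we get

$$
\mathbb E\max_{m\le e^{l+1}}T_m^{\,t}\le Cl,\qquad l\ge1,\tag{A.1}
$$

where $C$ depends only on $|A|$.

Consider a nonempty set $I_l=\{n:l\le\log|\Lambda_n|<l+1\}$, with $l$ a large integer. On it $\lfloor w_n\rfloor=\lfloor l^{1/(2d)}\rfloor$ is constant. So the windows $\bar\Lambda_n$, $n\in I_l$, are nested, and all candidates lie in the cube of this radius, which has $O(\sqrt l)$ sites.

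Fix $\Gamma\supset\Gamma_0$ in that cube. Color, condition and group as in Section 4 for the largest $n\in I_l$, listing the sites of each group in the order in which they enter the windows. Every smaller window then uses an initial segment of each group. With (A.1) in place of Lemma 3.1, the proof of (4.1) gives

$$
\mathbb E\max_{n\in I_l}R_\Gamma(\bar\Lambda_n)^{t/K}\le(Cl)^M.
$$

By Markov's inequality, (4.2) and $K=O(\sqrt l)$, the probability that $\mathrm{PIC}_\Gamma\le\mathrm{PIC}_{\Gamma_0}$ for some $n\in I_l$ is at most

$$
\exp\Bigl[-\frac MK\Bigl(\tfrac34ctl-K\log(Cl)\Bigr)\Bigr]\le\exp\bigl[-\tfrac32ctl+o(l)\bigr].
$$

There are $e^{O(\sqrt l)}$ choices of $\Gamma$, so the total is summable in $l$, and the Borel–Cantelli lemma applies. □
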